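\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Multivariate Apolarity via Polar Derivatives]
{Multivariate Apolarity and Composition Theorems via Polar Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea and Br\"and\'en answered a question of Hinkkanen by extending Grace's
apolarity theorem to several variables. Their proof rests on their
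classification of stability preservers. We prove their apolarity theorems, for
discs and for half-planes, by direct induction on the degree, and deduce their
master composition theorem. The inductive step combines Laguerre's theorem with
the fact that a linear form on $\CC^2$ has a non-trivial zero. It needs no
polarization, no coincidence theorem and no M\"obius invariance of the apolar
form. For multi-affine polynomials it works for arbitrary closed subsets of the
Riemann sphere.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In 1902 Grace \cite{grace} proved that the zeros of two apolar polynomials
cannot be separated by a circle. Many of the classical composition theorems for
univariate polynomials follow from this fact, see \cite{RS}. Their multivariate
counterparts became important through the Lee-Yang theorem and the contraction
method of Asano and Ruelle \cite{As,Ru71}, which led Hinkkanen \cite{hink} to
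ask whether Grace's theorem itself survives in several variables.

To state his question we need two definitions. For $\kappa\in\NN^n$ let
$\CC_\kappa[z]$ be the space of polynomials in $z=(z_1,\ldots,z_n)$ of degree at
most $\kappa_i$ in $z_i$. The \emph{apolar form} on this space is
$$
\{f,g\}_\kappa=\sum_{\alpha\le\kappa}(-1)^{|\alpha|}\,
\partial^\alpha f(0)\,\partial^{\kappa-\alpha}g(0).
$$
A polynomial with no zeros in a set $\Omega$ is called \emph{$\Omega$-stable}.

\begin{question}\label{q-hink}
Suppose that $f\in\CC_\kappa[z]$ is $C_1\times\cdots\times C_n$-stable and that
$g\in\CC_\kappa[z]$ is stable on the product of the complements of the $C_i$.
Under what conditions is $\{f,g\}_\kappa\neq0$?
\end{question}

Hinkkanen asked this for multi-affine polynomials, both for circular domains and
for general closed sets. Borcea and Br\"and\'en \cite{BB-II} gave an answer in
all degrees. It consists of one theorem for discs and their exteriors and one
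for half-planes \cite[Theorems 5.6 and 5.8]{BB-II}. They derive both from their
master composition theorem \cite[Theorem 3.3 and Corollary 3.4]{BB-II}. That
result depends on the symbol theorem of \cite{BB-I}, and so on polarization, the
Grace-Walsh-Szeg\H{o} coincidence theorem and the Lieb-Sokal lemma; see
\cite{Wag} for a streamlined account. The half-plane theorem also requires the
same-phase theorem of \cite{COSW}.

Two more direct approaches have appeared since. Leake \cite{Leake} combines
Laguerre's theorem with Cayley's $\Omega$-process to treat a normalized pair of
regions with two common boundary points. He then reaches other pairs by
$\mathrm{SL}_2(\CC)$-invariance. Wei \cite[Lemma 2.4]{Wei} treats discs centred
at the origin by polarizing, applying the coincidence theorem and performing
Asano contractions; other discs again call for a M\"obius transformation. For
the half-plane theorem, where the difficulty is to decide when a limit of stable
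polynomials vanishes identically, we know of no proof besides the original one.

Here we obtain both theorems from one observation. Let $f_s$ denote the polar
derivative of $f$ with pole $s$ in one of the variables. Then $\{f,g\}_\kappa$
vanishes exactly when the apolar form of $f_s$ and $g_t$ is symmetric in $s$ and
$t$. But a symmetric bilinear form on $\CC^2$ must vanish somewhere on
$A\times B$ if the sets $A$ and $B$ meet and cover the Riemann sphere. Since $A$
and $B$ are otherwise arbitrary, nothing has to be put in normal position, and
half-planes are handled by adding $\infty$ to one of them.

Repeated polar differentiation is the classical route to the univariate theorem
\cite[Chapter 3]{RS}, and the recursion \eqref{rec} below is the
$\Omega$-process used by Leake. The use of symmetry is modelled on the argument
of Ruelle and Dyson for the Asano-Ruelle lemma, which exploits a M\"obius
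involution, see \cite{Ru71} and \cite[Lemma A1]{Ru10}. Our contribution is the
purely set-theoretic form of this step (Lemma \ref{key}) and the two short
inductions that it allows.

Part A contains the apolarity theorems. In \S\ref{s-polar} we prove the key
lemma and, for completeness, Laguerre's theorem. In \S\ref{s-sphere} we answer
Question \ref{q-hink} on the sphere, and in \S\ref{s-bb} we prove the two
theorems of Borcea and Br\"and\'en. In Part B we deduce the master composition
theorem and the sufficiency of the symbol criterion, which reverses the order of
\cite{BB-I,BB-II}. Two statements of \cite{BB-II} are false as printed. Remarks
\ref{r-cover} and \ref{r-c} give counterexamples, and we prove the corrected
versions.

\section*{{\bf A. Multivariate Grace Theorems}}

We use standard multi-index notation. We write $e_i$ for the $i$-th unit vector
and $\supp(f)$ for the set of exponents occurring in $f$.

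Points of the sphere $\Sph=\CC\cup\{\infty\}$ are represented by vectors in
$\CC^2$: a finite point $z$ by $(z,1)$ and $\infty$ by $(1,0)$. We evaluate
$f\in\CC_\kappa[z]$ on $\Sph^n$ by substituting these vectors for the pairs
$(x_i,y_i)$ in
$$
f^h=y^\kappa f(x_1/y_1,\ldots,x_n/y_n).
$$
Thus setting $z_i=\infty$ extracts the coefficient of $z_i^{\kappa_i}$, and the
zeros of $f$ form a closed subset of $\Sph^n$.

A \emph{circular domain} is the image in $\Sph$ of the open or closed unit disc
under a M\"obius transformation. Its complement is again a circular domain. A
circular domain that omits $\infty$ is a disc or an open half-plane, hence
convex.

The only theorem we quote is that of Hurwitz: a locally uniform limit of
zero-free analytic functions on a connected open subset of $\CC^n$ is zero-free
or identically zero \cite[Theorem 1.3.8]{RS}.

\section{Polar Derivatives}\label{s-polar}

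Fix an index $i$ with $k:=\kappa_i\ge1$ and put $\kappa'=\kappa-e_i$. The
\emph{polar derivatives} of $f\in\CC_\kappa[z]$ in the variable $z_i$ are
$$
f_s=kf+(s-z_i)\partial_if\quad(s\in\CC),\qquad f_\infty=\partial_if.
$$
We regard them as elements of $\CC_{\kappa'}[z]$. If $(\sigma,\tau)$ represents
$s$, then by Euler's identity
$(f_s)^h=(\sigma\partial_{x_i}+\tau\partial_{y_i})f^h$. In particular $f_s$
depends linearly on the vector representing $s$. For finite $s$ we have
\begin{equation}\label{der}
\partial^\gamma f_s=(k-\gamma_i)\,\partial^\gamma f
+(s-z_i)\,\partial_i\partial^\gamma f,\qquad\gamma\in\NN^n.
\end{equation}

Let $c_\alpha$ be the term indexed by $\alpha$ in the sum defining
$\{f,g\}_\kappa$. Using \eqref{der} with $s=0$ and $z=0$ we find
$$
\{f_0,g_\infty\}_{\kappa'}=\sum_{\alpha\le\kappa}(k-\alpha_i)c_\alpha,\qquad
\{f_\infty,g_0\}_{\kappa'}=-\sum_{\alpha\le\kappa}\alpha_ic_\alpha,
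$$
and therefore
\begin{equation}\label{rec}
k\,\{f,g\}_\kappa=\{f_0,g_\infty\}_{\kappa'}-\{f_\infty,g_0\}_{\kappa'}.
\end{equation}

The following lemma supplies the inductive step throughout.

\begin{lemma}\label{key}
Let $f,g\in\CC_\kappa[z]$ and let $A,B$ be sets with $A\cup B=\Sph$ and
$A\cap B\neq\emptyset$. If $\{f_s,g_t\}_{\kappa'}\neq0$ for all
$(s,t)\in A\times B$, then $\{f,g\}_\kappa\neq0$.
\end{lemma}

\begin{proof}
The expression $P(s,t)=\{f_s,g_t\}_{\kappa'}$ is a bilinear form in the vectors
representing $s$ and $t$. Suppose that $\{f,g\}_\kappa=0$. Then
$P(0,\infty)=P(\infty,0)$ by \eqref{rec}, so $P$ is symmetric. Pick
$s\in A\cap B$. The linear form $P(s,\cdot)$ on $\CC^2$ has a non-trivial zero,
so $P(s,t)=P(t,s)=0$ for some $t\in\Sph$. One of the pairs $(s,t)$, $(t,s)$ lies
in $A\times B$, a contradiction.
\end{proof}

The other ingredient is classical, as is its proof.

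\begin{lemma}[Laguerre]\label{lag}
Let $f\in\CC_\kappa[z]$ be $A_1\times\cdots\times A_n$-stable, where
$A_1,\ldots,A_n\subseteq\Sph$, and suppose that $A_i$ is a circular domain or
that $k=1$. Then $f_s$ is $A_1\times\cdots\times A_n$-stable for every
$s\in A_i$.
\end{lemma}

\begin{proof}
After fixing the other variables we may assume that $n=i=1$. If $k=1$ then $f_s$
is the constant $f(s)\neq0$. Otherwise write $f^h=\ell_1\cdots\ell_k$, where
$\ell_j$ is a linear form with zero $r_j\in\Sph\setminus A_1$. For $z\in A_1$,
$$
\frac{f_s(z)}{f(z)}=\sum_{j=1}^k\frac{\ell_j(s)}{\ell_j(z)}.
$$
If $z=s$ the sum equals $k$. If $z\neq s$ its $j$-th term is $\phi(r_j)$, where
$\phi(r)=\det(s,r)/\det(z,r)$ and the determinants are those of the representing
vectors. The M\"obius transformation $\phi$ sends $s$ to $0$ and $z$ to
$\infty$. Hence $\phi(\Sph\setminus A_1)$ is a convex set that omits $0$. It
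contains the mean of the $\phi(r_j)$, so the sum is non-zero.
\end{proof}

\begin{corollary}[Gauss-Lucas]\label{gl}
If $f$ is stable on a product of open half-planes $C_1,\ldots,C_n$, then every
derivative $\partial^\alpha f$ is stable on this product or identically zero.
\end{corollary}

\begin{proof}
We have $\partial_if=\lim f_s/s$ as $s\to\infty$ in $C_i$. Apply Lemma
\ref{lag} and Hurwitz' theorem, and iterate.
\end{proof}

\section{Apolarity on the Riemann Sphere}\label{s-sphere}

The two lemmas combine at once into a multivariate Grace theorem.

\begin{theorem}\label{sphere}
For $1\le i\le n$ let $A_i,B_i$ be sets with $A_i\cup B_i=\Sph$ and
$A_i\cap B_i\neq\emptyset$, both circular domains if $\kappa_i\ge2$. If
$f\in\CC_\kappa[z]$ is $A_1\times\cdots\times A_n$-stable and
$g\in\CC_\kappa[z]$ is $B_1\times\cdots\times B_n$-stable, then
$\{f,g\}_\kappa\neq0$.
\end{theorem}

\begin{proof}
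We use induction on $|\kappa|$. If $\kappa=0$ then $f$ and $g$ are non-zero
constants. Otherwise choose $i$ with $\kappa_i\ge1$. By Lemma \ref{lag} and the
induction hypothesis, $\{f_s,g_t\}_{\kappa'}\neq0$ for all
$(s,t)\in A_i\times B_i$. Now apply Lemma \ref{key}.
\end{proof}

As in \cite{BB-II,Leake}, compactness lets us pass to complementary sets.

\begin{corollary}\label{closed}
Let $K_1,\ldots,K_n$ be non-empty proper closed subsets of $\Sph$, with $K_i$ a
circular domain if $\kappa_i\ge2$. If $f\in\CC_\kappa[z]$ is
$\prod_i(\Sph\setminus K_i)$-stable and $g\in\CC_\kappa[z]$ is
$\prod_iK_i$-stable, then $\{f,g\}_\kappa\neq0$.
\end{corollary}

\begin{proof}
Let $B_i$ be the open $\epsilon$-neighbourhood of $K_i$ in the spherical metric.
For small $\epsilon>0$ the polynomial $g$ is $\prod_iB_i$-stable, by
compactness, and $B_i$ is a circular domain whenever $K_i$ is. Since $\Sph$ is
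connected, $B_i$ meets $\Sph\setminus K_i$. Theorem \ref{sphere} applies.
\end{proof}

\begin{remark}
Hinkkanen's question for general closed sets has a negative answer in the plane
\cite[\S5]{BB-II}. Corollary \ref{closed} with $\kappa=(1,\ldots,1)$ shows that
the answer is positive, for every $n$, once zeros at infinity are counted.
\end{remark}

\begin{remark}
The condition $A_i\cap B_i\neq\emptyset$ cannot be dropped from Theorem
\ref{sphere}, cf.~\cite[\S5]{Leake}. Take $f=z_1-z_2$ and $g=z_1+z_2$. Let
$A_1=B_2$ be the open unit disc and $A_2=B_1$ its complement in $\Sph$. Both
polynomials are stable on the respective products, yet $\{f,g\}_{(1,1)}=0$.
\end{remark}

\section{Discs and Half-Planes}\label{s-bb}

For the exterior of a disc, a degree condition rules out zeros at infinity. This
is a variant of \cite[Lemma 6.1]{BB-I}, and we prove it directly.

\begin{lemma}\label{infty}
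Let $f\in\CC_\kappa[z]$ be $A_1\times\cdots\times A_n$-stable, where each
$A_j\subseteq\Sph$ lies in the closure of its interior. If $\CC\setminus A_i$ is
bounded and $\deg_{z_i}(f)=\kappa_i$, then $f$ remains stable when $\infty$ is
added to $A_i$.
\end{lemma}

\begin{proof}
Let $z'$ denote the other variables, ranging over $A'=\prod_{j\neq i}A_j$, and
let $c(z')\not\equiv0$ be the coefficient of $z_i^{\kappa_i}$ in $f$. Fix a
finite $\zeta\in A_i$ and a bound $R$ for the moduli of the points of
$\CC\setminus A_i$. If $c(z')\neq0$ then $f(\cdot,z')$ has $\kappa_i$ zeros, all
of modulus at most $R$, so
$$
|f(\zeta,z')|\le(|\zeta|+R)^{\kappa_i}\,|c(z')|.
$$
Such points $z'$ are dense in $A'$. By continuity in homogeneous coordinates,
the inequality holds on all of $A'$. Its left side never vanishes there, so
neither does $c$.
\end{proof}

We can now prove \cite[Theorem 5.6]{BB-II}.

\begin{theorem}[Borcea-Br\"and\'en]\label{discs}
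Let each of $C_1,\ldots,C_n\subset\CC$ be an open disc or the open exterior of a
disc, and let $f,g\in\CC_\kappa[z]$. Assume that
\begin{itemize}
\item[(i)] $f$ is $\prod_iC_i$-stable, and $\deg_{z_i}(f)=\kappa_i$ if $C_i$ is
an exterior;
\item[(ii)] $g$ is $\prod_i(\CC\setminus C_i)$-stable, and
$\deg_{z_i}(g)=\kappa_i$ if $C_i$ is a disc.
\end{itemize}
Then $\{f,g\}_\kappa\neq0$.
\end{theorem}

\begin{proof}
For each $i$ in turn, add $\infty$ to whichever of $C_i$ and $\CC\setminus C_i$
is unbounded. By Lemma \ref{infty} both polynomials remain stable, and Corollary
\ref{closed} applies.
\end{proof}

\begin{remark}
We have corrected two misprints in \cite{BB-II}. There the degree condition in
(ii) is written for $f$, and the sign in the definition of $\{f,g\}_\kappa$ is
written as $(-1)^\kappa$.
\end{remark}

Two open half-planes both miss $\infty$. The support condition in the next
result, which is \cite[Theorem 5.8]{BB-II}, allows us to give this point to one
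of them at each step of the induction.

\begin{theorem}[Borcea-Br\"and\'en]\label{half}
For $1\le i\le n$ let $C_i,D_i$ be open half-planes with $C_i\cup D_i=\CC$. Let
$f\in\CC_\kappa[z]$ be $\prod_iC_i$-stable and $g\in\CC_\kappa[z]$ be
$\prod_iD_i$-stable. Then $\{f,g\}_\kappa\neq0$ if and only if
$\kappa\le\alpha+\beta$ for some $\alpha\in\supp(f)$ and $\beta\in\supp(g)$.
\end{theorem}

\begin{proof}
The support condition is equivalent to
\begin{equation}\label{adm}
\partial^\alpha f\not\equiv0\ \text{ and }\ \partial^\beta g\not\equiv0
\quad\text{for some $\alpha,\beta\in\NN^n$ with }\alpha+\beta=\kappa.
\end{equation}
If \eqref{adm} fails, every term of $\{f,g\}_\kappa$ is zero. For the converse
we use induction on $|\kappa|$, the case $\kappa=0$ being trivial. Since
$\{g,f\}_\kappa=\pm\{f,g\}_\kappa$, we may assume that $\alpha_i\ge1$ for some
$i$. Put $\gamma=\alpha-e_i$. Then $\gamma+\beta=\kappa'$, and both $\gamma_i$
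and $\beta_i$ are less than $k=\kappa_i$.

We claim that if $s\in C_i\cup\{\infty\}$ then $f_s$ is $\prod_jC_j$-stable and
$\partial^\gamma f_s\not\equiv0$. For $s=\infty$ this follows from
$\partial^\gamma f_\infty=\partial^\alpha f$ and Corollary \ref{gl}. For
$s\in C_i$ stability is Lemma \ref{lag}. Moreover, by \eqref{der},
$\partial^\gamma f_s$ agrees on the hyperplane $z_i=s$ with
$(k-\gamma_i)\partial^\gamma f$, which has no zeros in $\prod_jC_j$ by Corollary
\ref{gl}. This proves the claim. In the same way, if $t\in D_i$ then $g_t$ is
$\prod_jD_j$-stable and $\partial^\beta g_t\not\equiv0$.

By induction $\{f_s,g_t\}_{\kappa'}\neq0$ for all $s\in C_i\cup\{\infty\}$ and
$t\in D_i$. These two sets cover $\Sph$, and they meet because $\CC$ is
connected. Lemma \ref{key} completes the proof.
\end{proof}

\begin{remark}\label{r-cover}
In \cite{BB-II} one pair of half-planes $C,D$ is used for all the variables, and
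the printed hypothesis is $C\cap D\neq\emptyset$. The first step of the proof
given there needs $C\cup D=\CC$, and so does the statement. Indeed, if
$c\notin C\cup D$ then $f=g=z-c$ is a counterexample with $n=\kappa=1$. Thus
Theorem \ref{half} covers every pair $C,D$ for which the printed assertion is
true.
\end{remark}

\section*{{\bf B. Applications}}

Each of the classical compositions of two polynomials is an apolar form
depending on parameters, so Part A locates its zeros. Let $\DD$ be the open unit
disc and $\bH_\theta=\{z\in\CC:\Im(e^{\ii\theta}z)>0\}$. A polynomial is called
$\DD$-stable, or $\bH_\theta$-stable, if it is non-zero whenever all its
variables lie in that set.

\section{The Master Composition Theorem}\label{s-comp}

The following is \cite[Theorem 3.3]{BB-II}, with part (c) corrected. Parts (a)
and (b) are slightly sharper than the original, which leaves open when the sums
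vanish identically.

\begin{theorem}[Borcea-Br\"and\'en]\label{master}
Let $u,v,z,w$ be $n$-tuples of variables, and let $f(u,v)$ and $g(z,w)$ be
polynomials with $\deg_{u_i}(f)\le\kappa_i$ and $\deg_{z_i}(g)\le\kappa_i$ for
all $i$.
\begin{itemize}
\item[(a)] If $f$ and $g$ are $\bH_\theta$-stable, then so is
$$
\sum_{\alpha\le\kappa}\partial_u^\alpha f(u,v)\,
\partial_z^{\kappa-\alpha}g(z,w),
$$
unless every term of this sum is identically zero.
\item[(b)] If $f$ and $g$ are $\bH_0$-stable, then so is
$$
\sum_{\alpha\le\kappa}(-1)^{|\alpha|}\frac{(\kappa-\alpha)!}{\alpha!}\,
\partial_u^\alpha f(u,v)\,\partial_z^\alpha g(z,w).
$$
\item[(c)] If $f$ and $g$ are $\DD$-stable, then so is
$$
\sum_{\alpha\le\kappa}\frac{(\kappa-\alpha)!}{\alpha!}\,
\partial_u^\alpha f(0,v)\,\partial_z^\alpha g(0,w),
$$
unless this sum is identically zero.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a point $(u,v,z,w)$ with all coordinates in the domain concerned, and put
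$F(x)=f(u+x,v)\in\CC_\kappa[x]$.

For (a) let $G(x)=g(z-x,w)$. The sum equals $(-1)^{|\kappa|}\{F,G\}_\kappa$. The
polynomials $F$ and $G$ are stable on the products of the half-planes
$\bH_\theta-u_i$ and $z_i-\bH_\theta$ respectively, and for each $i$ these two
half-planes cover $\CC$. If the term indexed by $\alpha$ is not identically
zero, then by Corollary \ref{gl} it is non-zero at our point. Hence
$\alpha\in\supp(F)$ and $\kappa-\alpha\in\supp(G)$, and Theorem \ref{half}
applies.

For (b) and (c) take a number $\lambda\neq0$ and let
$$
G(x)=x^\kappa g\Big(z_1+\frac{\lambda}{x_1},\ldots,z_n+\frac{\lambda}{x_n},w\Big)
=\sum_{\alpha\le\kappa}\frac{\lambda^{|\alpha|}}{\alpha!}\,
\partial_z^\alpha g(z,w)\,x^{\kappa-\alpha}.
$$
Setting $x_i=\infty$ in $G\in\CC_\kappa[x]$ amounts to deleting the factor
$x_i^{\kappa_i}$ and replacing $\lambda/x_i$ by $0$. We have
$$
\{F,G\}_\kappa=\sum_{\alpha\le\kappa}(-\lambda)^{|\alpha|}
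\frac{(\kappa-\alpha)!}{\alpha!}\,
\partial_u^\alpha f(u,v)\,\partial_z^\alpha g(z,w).
$$

In case (b) take $\lambda=1$. Then $F$ and $G$ are stable on the products of the
circular domains
$$
A_i=\bH_0-u_i,\qquad B_i=\{x\in\Sph\setminus\{0\}:z_i+1/x\in\bH_0\}
$$
respectively. The first contains every $x\in\CC$ with $\Im(x)\ge0$. The second
contains $\infty$ and every $x\neq0$ with $\Im(x)\le0$. So they meet and cover
$\Sph$, and Theorem \ref{sphere} gives $\{F,G\}_\kappa\neq0$.

In case (c) take $u=z=0$ and $\lambda=-r$ with $0<r<1$. Theorem \ref{sphere}
applies with $A_i=\DD$ and $B_i=\{x\in\Sph:|x|>r\}$. Thus the sum in (c) becomes
$\DD$-stable when its terms are weighted by $r^{|\alpha|}$. Let $r\to1$ and use
Hurwitz' theorem.
\end{proof}

\begin{remark}\label{r-c}
Part (c) is printed in \cite{BB-II} with $\partial_z^\alpha g(z,w)$ in place of
$\partial_z^\alpha g(0,w)$. That version fails for $n=\kappa=1$, $f=1-u$ and
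$g=1+z$, when the sum equals $z$. The version above is
\cite[Corollary 3.4\,(c)]{BB-II}, which is the form applied in that paper. Parts
(a) and (b) of the same corollary follow from Theorem \ref{master} and Hurwitz'
theorem on letting $u,z\to0$.
\end{remark}

Finally, we recover the part of the symbol theorem \cite{BB-I} from which the
original proofs started.

\begin{corollary}
Let $T:\CC_\kappa[z]\to\CC[v_1,\ldots,v_n]$ be a linear operator whose symbol
$$
f(u,v)=\sum_{\alpha\le\kappa}\binom{\kappa}{\alpha}T(z^\alpha)(v)\,
u^{\kappa-\alpha}
$$
is $\bH_\theta$-stable. If $g\in\CC_\kappa[z]$ is $\bH_\theta$-stable, then
$T(g)$ is $\bH_\theta$-stable or identically zero.
\end{corollary}

\begin{proof}
At $u=z=0$ the sum in Theorem \ref{master}\,(a) equals $\kappa!\,T(g)(v)$. Let
$u,z\to0$ within $\bH_\theta^n$ and use Hurwitz' theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As}
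T.~Asano, \emph{Theorems on the partition functions of the Heisenberg
ferromagnets}, J. Phys. Soc. Japan \textbf{29} (1970), 350--359.

\bibitem{BB-I}
J.~Borcea, P.~Br\"and\'en, \emph{The Lee-Yang and P\'olya-Schur programs.
I. Linear operators preserving stability}, Invent. Math. \textbf{177} (2009),
541--569; arXiv:0809.0401.

\bibitem{BB-II}
J.~Borcea, P.~Br\"and\'en, \emph{The Lee-Yang and P\'olya-Schur programs.
II. Theory of stable polynomials and applications}, Comm. Pure Appl. Math.
\textbf{62} (2009), 1595--1631. Our numbering and our comments on the printed
statements refer to the preprint arXiv:0809.3087.

\bibitem{COSW}
Y.-B.~Choe, J.~G.~Oxley, A.~D.~Sokal, D.~G.~Wagner, \emph{Homogeneous
multivariate polynomials with the half-plane property}, Adv. Appl. Math.
\textbf{32} (2004), 88--187.

\bibitem{grace}
J.~H.~Grace, \emph{The zeros of a polynomial}, Proc. Cambridge Philos. Soc.
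\textbf{11} (1902), 352--357.

\bibitem{hink}
A.~Hinkkanen, \emph{Schur products of certain polynomials}, in: Lipa's Legacy,
Contemp. Math. \textbf{211}, Amer. Math. Soc., 1997, 285--295.

\bibitem{Leake}
J.~Leake, \emph{A representation theoretic explanation of the
Borcea-Br\"and\'en characterization}, arXiv:1706.06168.

\bibitem{RS}
Q.~I.~Rahman, G.~Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford Univ.
Press, 2002.

\bibitem{Ru71}
D.~Ruelle, \emph{Extension of the Lee-Yang circle theorem}, Phys. Rev. Lett.
\textbf{26} (1971), 303--304.

\bibitem{Ru10}
D.~Ruelle, \emph{Characterization of Lee-Yang polynomials}, Ann. of Math.
\textbf{171} (2010), 589--603; arXiv:0811.1327.

\bibitem{Wag}
D.~G.~Wagner, \emph{Multivariate stable polynomials: theory and applications},
Bull. Amer. Math. Soc. \textbf{48} (2011), 53--84.

\bibitem{Wei}
D.~Wei, \emph{Generators of stability-preserving semigroups, spectral gaps, and
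classical ground-state computation}, arXiv:2609.26802.

\end{thebibliography}

\end{document}
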